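\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem*{cconj}{Chern Conjecture}
\newtheorem*{spp}{The Second Pinching Problem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[The full second pinching interval]{The full second pinching interval for minimal hypersurfaces and self-shrinkers with large Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $\varepsilon>0$ such that every compact minimal hypersurface in $\mathbb{S}^{n+1}$ with $\Ric\geq(1-\varepsilon)n$ and $n\leq|A|^2\leq2n$ is a Clifford torus. The scalar curvature is not assumed to be constant. We also bound the $L^2$ distance from $|A|^2/n$ to the nearest integer in terms of a lower Ricci bound. In $\mathbb{S}^4$ we obtain the whole interval $3\leq|A|^2\leq6$ when the number of distinct principal curvatures is constant. Finally, a complete self-shrinker with polynomial volume growth, Bakry--\'Emery Ricci curvature at least $\frac12$ and $|A|^2\leq2$ is a hyperplane, a round sphere or a cylinder.
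\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $M$ be a compact minimal hypersurface in the unit sphere $\mathbb{S}^{n+1}$, with second fundamental form $A$, and put $S=|A|^2$. All hypersurfaces in this paper are connected and immersed, and $n\geq2$. If $M$ is isoparametric, then $S/n\in\{0,1,2,3,5\}$ by M\"unzner's theorem \cite{M}. The following conjecture goes back to Chern \cite{Chern,CDK}. The three versions are those listed by Xu and Xu \cite{XX}.

\begin{cconj}
{\rm(A)} In each dimension, the constant values that $S$ can take form a discrete set.\\
{\rm(B)} If $S$ is constant, then $M$ is isoparametric.\\
{\rm(C)} If the function $S$ stays between two consecutive terms of the sequence $0,n,2n,3n,5n,\infty$, then $M$ is isoparametric.
\end{cconj}

The first interval is understood. By Simons, Lawson and Chern--do Carmo--Kobayashi \cite{CDK,L,S}, the inequality $S\leq n$ holds only for the great sphere and for the Clifford tori $\mathbb{S}^k(\sqrt{k/n})\times\mathbb{S}^{n-k}(\sqrt{(n-k)/n})$. Most later work concerns the next interval.

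\begin{spp}
Does $n\leq S\leq2n$ imply that $S\equiv n$ or $S\equiv2n$?
\end{spp}

For constant $S$, Peng and Terng \cite{PT1,PT2} found a gap above $n$ and settled the case $n=3$. The classification in that dimension was completed by de Almeida--Brito \cite{AB} and Chang \cite{C}. For general $n$ the gap was widened to $\frac n3$ by Yang--Cheng \cite{YC}, to $\frac{3n}7$ by Suh--Yang \cite{SY}, to $\frac n2$ by Cheng--Li--Wei--Yin \cite{CLWY}, and to $\frac{3n}5$ by Li--Xu--Xu--Zhao \cite{LXXZ}. If $\tr A^3$ is constant as well, the whole interval was obtained by Guan \cite{G} and by Ge--Tan--Yan--Zhang (see \cite{LXXZ}).

Much less is known when $S$ may vary. Low dimensions were treated in \cite{PT2,WX,Z}. Ding and Xin \cite{DX1} obtained the interval $[n,n+\frac n{23}]$ for $n\geq6$, Xu and Xu \cite{XX} obtained $[n,n+\frac n{22}]$, and Lei, Xu and Xu \cite{LXX} proved the following.

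\begin{theorem}
A compact minimal hypersurface in $\mathbb{S}^{n+1}$ with $n\leq S\leq n+\frac n{18}$ is a Clifford torus.
\end{theorem}

Our main result covers the whole interval, both endpoints included, under a lower bound on the Ricci curvature. No curvature function is assumed to be constant.

\begin{thm}\label{mthm1}
There is an absolute constant $\varepsilon>0$ with the following property. Let $M$ be a compact minimal hypersurface in $\mathbb{S}^{n+1}$ with $\Ric\geq(1-\varepsilon)n$. If $n\leq S\leq2n$, then $S\equiv n$ and $M$ is a Clifford torus.
\end{thm}

Let $\Lambda$ be the maximum over $M$ of the absolute values of the principal curvatures. Since $\Ric=(n-1)g-A^2$, the hypothesis says that $\Lambda^2\leq\varepsilon n-1$. The pinching condition alone gives $1\leq\Lambda^2\leq2n$. So the theorem concerns high dimensions, and it allows principal curvatures of the largest possible order $\sqrt n$, but with a small coefficient.

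Our second result applies to every range of $S$. It shows that the integrality of $S/n$, known for isoparametric hypersurfaces, persists approximately whenever $\Lambda/\sqrt n$ is small. This is an asymptotic form of (A) in which $S$ need not be constant.

\begin{thm}\label{mthm2}
Let $M$ be a compact minimal hypersurface in $\mathbb{S}^{n+1}$ with $\Lambda^2\leq\frac n{64}$, and let $s$ be the mean value of $S$. Then there is an integer $k\geq0$ such that
$$\Big(\frac1{\mathrm{Vol}(M)}\int_M\Big(\frac Sn-k\Big)^2dM\Big)^{1/2}\leq\frac{40\Lambda}{\sqrt n}\Big(\frac sn\Big)^{3/2}.$$
\end{thm}

In dimension three we need no Ricci bound, provided that the principal curvatures do not cross. In that situation the constancy of the scalar curvature can be dropped from the theorem of de Almeida and Brito \cite{AB}.

\begin{thm}\label{mthm3}
Let $M$ be a compact hypersurface in $\mathbb{S}^4$.\\
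(i) If $M$ has constant mean curvature, nonnegative scalar curvature and three distinct principal curvatures at each point, then $M$ is isoparametric.\\
(ii) If $M$ is minimal, $3\leq S\leq6$, and the number of distinct principal curvatures is constant, then the image of $M$ is a Clifford torus or Cartan's minimal hypersurface.
\end{thm}

There is a parallel theory for self-shrinkers of the mean curvature flow. These are the immersions $X:M^n\to\mathbb{R}^{n+1}$ whose mean curvature with respect to a unit normal $\xi$ satisfies
\begin{equation}\label{shr}
H=-\ip X\xi.
\end{equation}
Assume completeness and polynomial volume growth. Cao and Li \cite{CL} classified the self-shrinkers with $S\leq1$. Rigidity under $1\leq S\leq1+\delta$ was proved with $\delta=0.022$ in \cite{DX2}, with $\delta=\frac1{21}$ in \cite{XX}, and with $\delta=\frac1{18}$ in \cite{LXX2}. The last step of the program proposed in \cite{XX} is $\delta=1$. Recently Li and Zhao \cite{LZ} related this question to the first eigenvalue of the drift Laplacian and proved the following.

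\begin{theorem}
A complete properly embedded self-shrinker with $S<\frac32$ is a hyperplane, a round sphere or a cylinder.
\end{theorem}

The Bakry--\'Emery Ricci tensor of a self-shrinker is $g-A^2$. Under an explicit lower bound for it we reach the value $2$, without embeddedness and without a lower bound on $S$.

\begin{thm}\label{mthm4}
Let $M$ be a complete self-shrinker with polynomial volume growth in $\mathbb{R}^{n+1}$ such that $g-A^2\geq\frac12g$. If $S\leq2$, then $M$ is a hyperplane or $\mathbb{S}^k(\sqrt k)\times\mathbb{R}^{n-k}$ with $2\leq k\leq n$.
\end{thm}

We do not solve either pinching problem without additional hypotheses, and we have not computed a value for $\varepsilon$. The four theorems are proved in Sections \ref{sec2}--\ref{sec5}, in the order stated.

\section{Minimal hypersurfaces in the unit sphere}\label{sec2}

Let $x:M\to\mathbb{S}^{n+1}$ be a compact minimal hypersurface. Passing to a double cover if necessary, we fix a unit normal $\nu$. In Sections \ref{sec2} and \ref{sec3} the symbol $\int$ denotes the \emph{mean value} over $M$. The letter $C$, and the constants implied by $O(\cdot)$, are absolute. In particular they do not depend on $n$.

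We compute at a point in an orthonormal frame with $A=(h_{ij})=(\lambda_i\delta_{ij})$. The tensor $T=\nabla A=(h_{ijk})$ is symmetric and trace-free. Let $U$ be the complete symmetrization of $\nabla^2A=(h_{ijkl})$, and write $U(B,B')=\sum U_{ijkl}B_{ij}B'_{kl}$. The Codazzi, Gauss and Ricci equations give
\begin{equation}\label{ricci}
h_{iikk}-h_{kkii}=(\lambda_i-\lambda_k)(1+\lambda_i\lambda_k),\qquad 2U_{iikk}=h_{iikk}+h_{kkii}.
\end{equation}
Put
$$f_k=\tr A^k,\quad t=S-n,\quad\delta=2n-S,\quad v=\tfrac12\nabla S,\quad z=\tfrac13\nabla f_3.$$
For a polynomial $p(a,b,c)$ we write
$$[p]=\sum_{i,j,k}p(\lambda_i,\lambda_j,\lambda_k)h_{ijk}^2.$$
This depends only on the symmetrization of $p$. For a polynomial $\chi$ in one variable, let $\chi_{a,b}=\frac{\chi(a)-\chi(b)}{a-b}$ and
$$T_\chi=\sum_{i,k}\chi(\lambda_i)h_{iik}e_k,\qquad\omega(\chi)=\sum_i\chi(\lambda_i)(S\lambda_i^2-f_3\lambda_i-S).$$
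Thus $v=T_a$ and $z=T_{a^2}$. Since $\nabla_k\chi(A)_{ij}=\chi_{\lambda_i,\lambda_j}h_{ijk}$, we have
\begin{equation}\label{divs}
\begin{gathered}
\dv A=0,\qquad\dv A^2=v,\qquad\dv A^3=z+Av,\\
\dv A^4=T_{a^3}+Az+A^2v.
\end{gathered}
\end{equation}
Simons' equation $\Delta A=-tA$ gives
\begin{equation}\label{first}
\dv T_\chi=[\chi_{a,b}]-t\sum_i\lambda_i\chi(\lambda_i).
\end{equation}
In particular $\dv v=|T|^2-St$. Next,
\begin{align*}
\dv(AT_\chi)&=[c\chi_{a,b}]+\sum_{i,k}\chi(\lambda_i)\lambda_kh_{iikk},\\
\ip{\nabla v}{\chi(A)}&=[\chi(a)]+\sum_{i,k}\chi(\lambda_i)\lambda_kh_{kkii}.
\end{align*}
By (\ref{ricci}) the two double sums differ by $\omega(\chi)$, and their average is $U(A,\chi(A))$. Hence
\begin{gather}
\dv(AT_\chi-\chi(A)v)=[c\chi_{a,b}-\chi(a)]+\omega(\chi)-\ip v{\dv\chi(A)},\label{second}\\
U(A,\chi(A))=\ip{\nabla v}{\chi(A)}-[\chi(a)]+\tfrac12\omega(\chi).\label{third}
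\end{gather}
Set $Y=Sf_4-f_3^2-S^2$ and $B=[a^2-2ab]$, so that $|B|\leq3\Lambda^2|T|^2$. For $\chi=a^2$, (\ref{second}) reads
\begin{equation}\label{PT}
\dv(Az-A^2v)=Y-B-|v|^2.
\end{equation}
We also use two formulas of Peng and Terng \cite{PT1,PT2} (see also \cite{G,XX}). The second follows from the Ricci identity, and neither requires $S$ to be constant:
\begin{gather}
\tfrac12\Delta|T|^2=|\nabla^2A|^2+(\delta+3)|T|^2-3B-6|v|^2,\label{boch}\\
|\nabla^2A|^2=|U|^2+\tfrac32(Y-St).\nonumber
\end{gather}
Put
$$D=\int|v|^2,\qquad I=\int St\delta.$$
From $\dv v=|T|^2-St$ we get $\int|T|^2=\int St$ and $\int\delta|T|^2=I+2D$. Integrating (\ref{boch}) and using (\ref{PT}), we obtain
\begin{equation}\label{main}
\int|U|^2+I=\frac32\int(Y-St)+D.
\end{equation}

For the rest of this section we assume the hypotheses of Theorem \ref{mthm1}, and we decrease $\varepsilon$ finitely many times. Put $\eta=\Lambda/\sqrt n\leq\sqrt\varepsilon$. We shall constantly use
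$$0\leq t,\delta\leq n,\qquad1\leq\Lambda^2=\eta^2n,\qquad|f_3|\leq2n\Lambda,\qquad f_4\leq2n\Lambda^2.$$

The proof has two parts. We first show that $D$ is negligible compared with $I$, even though the integrand of $I$ vanishes at both ends of the interval. This leaves only the case in which $S$ is close to $2n$ on average. We then show that in this case $M$ satisfies Cartan's equation $A^3=3A$ exactly.

\begin{lemma}\label{lem1}
We have $|T|\leq8n$ and $\dv v\leq Cn^{3/2}\delta^{1/2}$.
\end{lemma}

\begin{proof}
Since $|v|^2\leq S|T|^2$, (\ref{boch}) gives $\Delta|T|^2\geq-60n|T|^2$. Also $\Delta S\geq2|T|^2-4n^2$. At a maximum point of $|T|^2+60nS$ we therefore have $|T|^2\leq4n^2$. Hence $|T|^2\leq64n^2$ everywhere.

It follows that $\Delta(St)\leq Cn^3$, and so $\Delta\dv v\geq-Cn^3$. Let $\tau>0$. At a maximum point of $\dv v+\tau S$ we get $2\tau\dv v\leq Cn^3$. Since $S\leq2n$ there, $\dv v\leq Cn^3/\tau+\tau\delta$ on all of $M$. Now take the infimum over $\tau$.
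\end{proof}

\begin{lemma}\label{lem2}
We have $D\leq C\eta^{2/5}I$.
\end{lemma}

\begin{proof}
Put $J=\int\delta|T|^2=I+2D$, and let $0<\theta\leq\frac12$. We divide $M$ into three regions. First, since $\dv v\leq|T|^2$,
$$2\int\mathbf 1_{\{t<\theta n\}}|v|^2=\int(\theta n-t)_+\dv v\leq2\theta J.$$
Second,
$$2\int\mathbf 1_{\{\delta<\theta n\}}|v|^2=\int\min(\delta,\theta n)\dv v\leq C\sqrt\theta J.$$
Indeed, where $\delta\leq\frac n2$ we use $\min(\delta,\theta n)\leq\sqrt{\theta n\delta}$ and Lemma \ref{lem1} to bound the integrand by $C\sqrt\theta\,n^2\delta\leq C\sqrt\theta\,St\delta$. Elsewhere the integrand is at most $2\theta\delta|T|^2$.

On the remaining region the function $\zeta=t\delta^2/n^3$ is at least $\theta^2/2$. Its derivative with respect to $S$ satisfies $|\zeta'|\leq2\delta/n^2$. By (\ref{PT}),
$$\int\zeta|v|^2=\int\zeta(Y-B)+2\int\zeta'\ip v{Az-A^2v}.$$
Here $Y-B\leq Cn^2\Lambda^2$ and $|Az|\leq\Lambda^2\sqrt{2n}\,|T|$. Therefore
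$$\int\zeta|v|^2\leq C\eta^2I+C\eta^2\int\big(n^{-1/2}\delta|v||T|+|v|^2\big)\leq C\eta^2J.$$
Altogether $D\leq C(\sqrt\theta+\eta^2\theta^{-2})(I+2D)$. Take $\theta=\eta^{4/5}$ and absorb $D$ on the left.
\end{proof}

\begin{lemma}\label{lem3}
Put $m=n^2\int\delta$. If $S\not\equiv n$, then $\frac14m\leq I\leq2m$.
\end{lemma}

\begin{proof}
The upper bound is clear. By (\ref{main}) and (\ref{PT}),
$$I\leq\frac52D+\frac32\int B\leq\frac52D+\frac92\Lambda^2\int St.$$
So Lemma \ref{lem2} gives $I\leq Cn\Lambda^2\int t$. Since $\Ric\geq\frac n2$, the first eigenvalue of $M$ is at least $\frac n2$ by Lichnerowicz's theorem. Thus the variance of $S$ satisfies $\Var S\leq8D/n\leq I/n$, and
$$\int t\cdot\int\delta=\int t\delta+\Var S\leq\frac{2I}n\leq C\Lambda^2\int t.$$
As $\int t>0$, we get $\int\delta\leq C\eta^2n\leq\frac n2$. Hence $\int t\geq\frac n2$, and the first inequality in the last display gives $m\leq4I$.
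\end{proof}

From now on we suppose that $S\not\equiv n$. Define
$$\psi(a)=a^3-3a,\qquad\Psi=\psi(A),\qquad\Xi=3(A^2-3g)-\frac{2f_3}nA,$$
and let $q$ be the complete symmetrization of $A\otimes\Xi$. The idea of comparing $U$ with a tensor of this type, and of estimating a cubic polynomial in $A$ by a Weitzenb\"ock formula, comes from Guan's work \cite{G} on the case of constant $S$ and $f_3$. For diagonal $W$ we have
\begin{equation}\label{q}
q(A,W)=\tfrac16\big(S\ip\Xi W+\ip A\Xi\ip AW+4\ip{A\Xi}{AW}\big).
\end{equation}
Put $\sigma=a+b+c$, $F=f_4-6n$, and
$$w=\int[\sigma^2],\qquad y=\int f_3^2,\qquad u=\int|U-q|^2,$$
$$E=m+w+y+u,\qquad N=\int|z|^2,\qquad Q=\int|\Psi|^2.$$

\begin{lemma}\label{lem4}
We have
\begin{equation}\label{F}
n\int F=\frac32y-\frac56w+O(D+\eta^2m),
\end{equation}
and $E\leq C(D+N/n+Q)$.
\end{lemma}

\begin{proof}
The mean values of $n\delta$, $\delta f_4$ and $\delta f_3^2/n$ are $O(\eta^2m)$. These are the errors made below when $S$ is replaced by $2n$. Up to $O(D+\eta^2m)$, (\ref{PT}) and (\ref{first}) with $\chi=a^3$ give
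$$\int[a^2-2ab]=\int Y=2n\int F+8n^2-y,\qquad\int[2a^2+ab]=n\int F+6n^2.$$
Since $\frac53[\sigma^2]=4[2a^2+ab]-3[a^2-2ab]$, this proves (\ref{F}).

Put $\rho=D+N/n+Q+\eta^2E$, and write $\approx$ for equality up to $O(\rho)$. Equation (\ref{main}) becomes
\begin{equation}\label{UU}
\int|U|^2+I\approx3n\int F+9n^2-\frac32y.
\end{equation}
Note that $\frac\Lambda n\int|v||z|\leq D+N/n$. Multiply $\dv z=2[a]-tf_3$ by $f_3/n$, multiply $\dv v=|T|^2-St$ by $f_3^2/n^2$, and integrate. We get
\begin{equation}\label{f3}
\frac1n\int f_3[a]\approx\frac y2,\qquad\frac1{n^2}\int f_3^2|T|^2\approx2y.
\end{equation}
Consequently
\begin{equation}\label{wy}
0\leq\int\Big[\Big(\sigma-\frac{3f_3}{4n}\Big)^2\Big]\approx w-\frac94y+\frac98y=w-\frac98y.
\end{equation}

Next we apply (\ref{third}) with $\chi=1,a,a^2$, for which $\omega(\chi)=St,0,Y$. Using (\ref{divs}), (\ref{PT}) and (\ref{f3}), we find
\begin{gather*}
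\int U(A,g)=-\frac12\int St\approx-n^2,\qquad\int U(A,A^2)=-\frac D2-\frac w6,\\
\frac1n\int f_3U(A,A)=-\frac3n\int\ip{Av}z-\frac1n\int f_3[a]\approx-\frac y2.
\end{gather*}
Since $\ip Uq=U(A,\Xi)$, it follows that
\begin{equation}\label{Uq}
\int\ip Uq\approx9n^2-\frac w2+y.
\end{equation}
Moreover,
\begin{gather*}
|\Xi|^2=9(F+3n+6\delta)-\frac{12f_3^2}n+\frac{4Sf_3^2}{n^2},\\
\ip A\Xi=\Big(3-\frac{2S}n\Big)f_3,\qquad A\Xi=3\Psi-\frac{2f_3}nA^2.
\end{gather*}
In particular $|A\Xi|^2\leq18|\Psi|^2+16\eta^2f_3^2$. Since $|q|^2=q(A,\Xi)$, (\ref{q}) gives
\begin{equation}\label{qq}
\int|q|^2\approx3n\int F+9n^2-\frac76y.
\end{equation}
Combining (\ref{UU}), (\ref{Uq}), (\ref{qq}) and (\ref{F}), we obtain
$$u+I\approx6n\int F+w-\frac{14}3y\approx\frac{13}3y-4w.$$
By (\ref{wy}), $y\leq\frac89w+C\rho$. Hence $u+I+\frac4{27}w\leq C\rho$. With Lemma \ref{lem3} this gives $E\leq C\rho$, and the term $\eta^2E$ can be absorbed on the left.
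\end{proof}

\begin{lemma}\label{lem5}
We have $N/n+Q\leq C(\eta^2E+D)$.
\end{lemma}

\begin{proof}
Put $e=ab+bc+ca+3$, $r=abc$, and
$$P=\int[e^2],\qquad R=\Big(w\int[r^2]\Big)^{1/2},$$
$$Z=nQ+P+N,\qquad K=\Lambda^2E+nD.$$
It suffices to show that $Z\leq CK$.

\smallskip
\emph{Step 1: $Z\leq C(R+K)$.} Let $p$ be a fixed polynomial of degree at most four with $p(-a,-b,-c)=p(a,b,c)$. Suppose that its symmetrization takes the value $\kappa(a^2-3)^2$ at $(a,-a,0)$. Expressing it in elementary symmetric functions, we see that it differs from $\kappa e^2$ by a linear combination of $\sigma r$, $\sigma^2$, $\sigma^4$ and $\sigma^2e$. Thus
$$\int[p]=\kappa P+O(R+K).$$

For $\chi=a(a^2-3)^2$, the polynomial $\chi_{a,b}$ has this property with $\kappa=1$. So (\ref{first}) gives
\begin{equation}\label{six1}
\int t|\Psi|^2=P+O(R+K).
\end{equation}
For $\chi=a^4-6a^2+12$, the polynomial $\chi(a)-c\chi_{a,b}$ has the property with $\kappa=\frac43$. For this $\chi$,
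\begin{gather*}
\omega(\chi)=S(|\Psi|^2-F-9\delta)-f_3\ip{A^2}\Psi+3f_3^2,\\
\dv\chi(A)=T_\psi+Az+(A^2-3g)v.
\end{gather*}
The mean values of $S\delta$ and $f_3^2$ are $O(K)$, and so is that of $SF$ by (\ref{F}). We also have $|A^2|\leq\Lambda\sqrt{2n}$ and $|T_\psi|\leq8n|\Psi|$. Hence (\ref{second}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{six2}
\int S|\Psi|^2=\frac43P+O(R+K+\sqrt{KZ}).
\end{equation}
Since $S-\frac43t\geq\frac23n$, (\ref{six1}) and (\ref{six2}) imply
\begin{equation}\label{QP}
nQ+P\leq C(R+K+\sqrt{KZ}).
\end{equation}

To estimate $N$, note that $\psi_{a,b}=\sigma(a+b)-e$. So $\int|\nabla\Psi|^2\leq2P+8\Lambda^2w$. Integrating by parts twice and commuting derivatives, we have
$$\int|\dv\Psi|^2=\int\Big(\sum_{i,j,k}\nabla_k\Psi_{ij}\nabla_j\Psi_{ik}+n|\Psi|^2-(\tr\Psi)^2-\ip A\Psi^2\Big).$$
Therefore
\begin{equation}\label{dPsi}
\int\big(|\nabla\Psi|^2+|\dv\Psi|^2\big)\leq C(nQ+P+K).
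\end{equation}
As $\dv\Psi=z+Av$, the same bound holds for $N$. Together with (\ref{QP}) and Young's inequality, this completes Step 1.

\smallskip
\emph{Step 2: $\int[r^2]\leq C\Lambda^2(Z+K)$.} The identity $r=\psi(a)+ea-\sigma a^2$ gives
$$\int[r^2]\leq3\int[\psi(a)^2]+3\Lambda^2P+3\Lambda^4w.$$
By (\ref{third}),
$$[\psi(a)^2]=\tfrac12\omega(\psi^2)-q(A,\Psi^2)-(U-q)(A,\Psi^2)+\ip{\nabla v}{\Psi^2}.$$
The eigenvalues of $\Xi$ are $O(\Lambda^2)$, and $\ip A\Xi=O(n\Lambda)$. By (\ref{q}), the first two terms are thus at most $Cn\Lambda^2|\Psi|^2$. The eigenvalues of $\Psi$ are $O(\Lambda^3)$, so the third term has mean value at most
$$C\Lambda^3\sqrt{nuQ}\leq C\Lambda^2\sqrt{KZ}.$$
Finally, $|\Psi|\leq C\Lambda^2\sqrt n$, and hence
$$|\dv\Psi^2|\leq C\Lambda^2\sqrt n\,(|\nabla\Psi|+|\dv\Psi|).$$
Integrating by parts and using (\ref{dPsi}), we see that the last term has mean value at most $C\Lambda^2\sqrt{nD(Z+K)}$. This completes Step 2.

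\smallskip
Since $\Lambda^2w\leq K$, Step 2 gives $R\leq C\sqrt{K(Z+K)}$. Step 1 then yields $Z\leq CK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm1}]
Suppose that $S\not\equiv n$. By Lemmas \ref{lem2} and \ref{lem3}, $D\leq C\eta^{2/5}E$. Lemmas \ref{lem4} and \ref{lem5} then give
$$E\leq C(D+\eta^2E)\leq C\eta^{2/5}E.$$
For small $\varepsilon$ we conclude that $E=D=Q=0$. Thus $S\equiv2n$ and $A^3=3A$. So $M$ is isoparametric with the three principal curvatures $0,\pm\sqrt3$. By Cartan's theorem \cite{Ca}, $n\in\{3,6,12,24\}$. If $\varepsilon<\frac1{24}$, this contradicts $1\leq\Lambda^2\leq\varepsilon n$. Hence $S\equiv n$, and $M$ is a Clifford torus by \cite{CDK,L}.
\end{proof}

\begin{rmk}
The Ricci eigenvalues of a Clifford torus are $n(1-\frac1k)$ and $n(1-\frac1{n-k})$. So the hypotheses of Theorem \ref{mthm1} hold for every Clifford torus whose two factors have dimension at least $1/\varepsilon$.
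\end{rmk}

\section{Approximate integrality of $|A|^2/n$}\label{sec3}

On Gaussian space, differentiation lowers each eigenvalue of the Ornstein--Uhlenbeck operator by one. The next lemma is an approximate version of this fact for minimal hypersurfaces. The ambient components of a tangent vector field were used as test functions by Ros \cite{R} and Savo \cite{Sa} in their index estimates.

\begin{lemma}\label{ladder}
Let $M$ be a compact minimal hypersurface in $\mathbb{S}^{n+1}$ with $1+\Lambda^2\leq\frac n2$, and put $L=2\sqrt{1+\Lambda^2}$. For every eigenvalue $\lambda$ of $-\Delta$ there is an integer $k\geq0$ with $|\lambda-kn|\leq2L\lambda^{3/2}/n$.
\end{lemma}

\begin{proof}
If $\lambda=0$ or $L\sqrt\lambda>\frac n2$, take $k=0$. So assume that $0<L\sqrt\lambda\leq\frac n2$ and $\lambda\neq n$. Since $\Ric\geq\frac n2$, we have $\lambda\geq\frac n2\geq\frac{L^2}4$.

Let $\Delta\phi=-\lambda\phi$ with $\phi\neq0$, and regard $V=\nabla\phi$ as a map into $\mathbb{R}^{n+2}$. Then
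$$dV(e_i)=\nabla_{e_i}V+G_i,\qquad G_i=\ip{AV}{e_i}\nu-\ip V{e_i}x.$$
The $\mathbb{R}^{n+2}$-valued one-form $G$ satisfies $2|G|\leq L|V|$. Since $\dv A=0$,
$$\dv G=\ip A{\Hess\phi}\nu-(\Delta\phi)x-A^2V-V.$$
On the other hand,
$$\Delta V=-\lambda V+\Ric(V)+\ip A{\Hess\phi}\nu-(\Delta\phi)x+\dv G.$$
Using $\Ric=(n-1)g-A^2$, we obtain
\begin{equation}\label{lad}
\Delta V+(\lambda-n)V=2\dv G.
\end{equation}
In particular $\int V=0$. Expand $V=\sum V_\mu$ over the positive eigenvalues $\mu$ of $-\Delta$. By (\ref{lad}) and Bessel's inequality,
$$\sum_\mu\frac{(\lambda-n-\mu)^2}\mu\int|V_\mu|^2\leq4\int|G|^2\leq L^2\sum_\mu\int|V_\mu|^2.$$
So some positive eigenvalue $\mu$ satisfies $|\lambda-n-\mu|\leq L\sqrt\mu$. The function $\mu-L\sqrt\mu$ is increasing for $\mu\geq L^2/4$ and exceeds $\lambda-n$ at $\mu=\lambda$. Hence $\mu<\lambda$, and therefore
$$|\lambda-n-\mu|\leq L\sqrt\lambda,\qquad\mu\leq\lambda-\frac n2.$$
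If $\mu\neq n$, we repeat the argument with $\mu$ in place of $\lambda$. We must arrive at the eigenvalue $n$ after $j\leq2\lambda/n$ steps. Then $|\lambda-(j+1)n|\leq jL\sqrt\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm2}]
We may assume $s>0$. Since $\int St=\int|T|^2\geq0$, we have $\int S^2\geq ns$. Hence $\max S\geq n$, $\Lambda\geq1$ and $L\leq2\sqrt2\Lambda$. In particular $1+\Lambda^2\leq\frac n2$. By (\ref{PT}),
$$D=\int(Y-B)\leq\Lambda^2\int S^2+3\Lambda^2\int St\leq4\Lambda^2\int S^2.$$
Put $\tau^2=\Var S$. The Poincar\'e inequality gives
$$\tau^2\leq\frac{8D}n\leq\frac{32\Lambda^2}n\int S^2\leq\frac12\int S^2.$$
Thus $\int S^2\leq2s^2$, $s\geq\frac n2$ and $\tau\leq8\Lambda s/\sqrt n\leq s$.

The Gauss map satisfies $\Delta\nu=-S\nu$ and $|\nu|=1$. So $\int|\Delta\nu+s\nu|^2=\tau^2$, and $-\Delta$ has an eigenvalue $\lambda$ with $|\lambda-s|\leq\tau$. In particular $\lambda\leq2s$. With $k$ as in Lemma \ref{ladder},
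$$\Big(\int(S-kn)^2\Big)^{1/2}\leq2\tau+\frac{2L\lambda^{3/2}}n\leq(16\sqrt2+16)\frac{\Lambda s^{3/2}}n.$$
Since $16\sqrt2+16<40$, the theorem follows.
\end{proof}

\section{Hypersurfaces in the four-sphere}\label{sec4}

Let $M^3\subset\mathbb{S}^4$ have constant mean curvature and three distinct principal curvatures at each point. The principal frame is determined up to signs. So the vector field
$$V=\sum_i\nabla_{e_i}e_i=-\sum_k(\dv e_k)e_k$$
is globally defined. It is dual to the two-form used in \cite{AB}. The new point is that one particular weight makes the gradient terms in its divergence nonnegative, even when $S$ is not constant.

\begin{lemma}\label{three}
Let $\varphi=S-\frac13(\tr A)^2$, and let $R_M$ be the scalar curvature. Then
$$\dv(\varphi^{1/3}V)=\frac12\varphi^{1/3}R_M+\frac13\varphi^{-2/3}\sum_i|\nabla\lambda_i|^2.$$
\end{lemma}

\begin{proof}
For each $k$, let $i,j$ be the other two indices, and put
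$$\alpha=\lambda_i-\lambda_k,\quad\beta=\lambda_j-\lambda_k,\quad p=h_{iik},\quad q=h_{jjk}.$$
We have $\ip{\nabla_{e_l}e_k}{e_j}=h_{jkl}/(\lambda_k-\lambda_j)$, and similarly with $i$ in place of $j$. Hence
$$\ip V{e_k}=\frac p\alpha+\frac q\beta,\qquad(\dv e_k)^2-\tr\big((\nabla e_k)^2\big)=\frac{2(pq-h_{123}^2)}{\alpha\beta}.$$
Now sum the identity
$$\Ric(e_k,e_k)=\dv\big(\nabla_{e_k}e_k-(\dv e_k)e_k\big)+(\dv e_k)^2-\tr\big((\nabla e_k)^2\big)$$
over $k$. Since $\sum_k\frac1{\alpha\beta}=0$, we get
$$\dv V=\frac12R_M-\sum_k\frac{pq}{\alpha\beta}.$$
The mean curvature is constant, so $h_{kkk}=-p-q$ and $e_k(\varphi)=2(\alpha p+\beta q)$. Also $\frac32\varphi=\alpha^2-\alpha\beta+\beta^2$. Therefore
\begin{align*}
\frac{e_k(\varphi)}{3\varphi}\ip V{e_k}-\frac{pq}{\alpha\beta}&=\frac{(\alpha p+\beta q)(p/\alpha+q/\beta)}{\alpha^2-\alpha\beta+\beta^2}-\frac{pq}{\alpha\beta}\\
&=\frac{p^2+pq+q^2}{\alpha^2-\alpha\beta+\beta^2}=\frac1{3\varphi}\sum_le_k(\lambda_l)^2.
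\end{align*}
Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm3}]
Part (i) follows by integrating the identity of Lemma \ref{three}.

In (ii) we have $R_M=6-S\geq0$, and $M$ has no umbilical point. If there are three distinct principal curvatures, then (i) and \cite{Ca} show that the image of $M$ is Cartan's minimal hypersurface.

Otherwise the principal curvatures are $2\mu,-\mu,-\mu$ for a smooth nowhere vanishing function $\mu$. Then $h_{23k}=0$ for all $k$, and the Codazzi equations give $e_2(\mu)=e_3(\mu)=0$. Hence $|T|^2=10\,e_1(\mu)^2=\frac53|\nabla\sqrt S|^2$. Simons' identity becomes
$$\Delta S^{1/6}=\tfrac13(3-S)S^{1/6}\leq0.$$
Thus $S\equiv3$, and the image of $M$ is a Clifford torus.
\end{proof}

\section{Self-shrinkers in the Euclidean space}\label{sec5}

Let $M$ satisfy the hypotheses of Theorem \ref{mthm4}. We may again assume that $M$ is two-sided. Put $\rho=e^{-|X|^2/2}$ and $\dv_\rho V=\rho^{-1}\dv(\rho V)$. Let $\mathcal L=\dv_\rho\nabla$ be the drift Laplacian of \cite{CM}. In this section $\int$ denotes integration with respect to $\rho\,dM$.

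For $p\in\mathbb{R}^{n+1}$ write $X_p=\ip Xp$ and $\xi_p=\ip\xi p$. A superscript $\top$ denotes the tangential part. Equation (\ref{shr}) gives the standard identities
\begin{gather}
\nabla H=AX^\top,\qquad\dv_\rho A=0,\qquad\Hess H=\nabla_{X^\top}A+A-HA^2,\label{s1}\\
\mathcal LH=(1-S)H,\quad\mathcal LX=-X,\quad\mathcal L\xi=-S\xi,\quad\Hess X_p=\xi_pA.\label{s2}
\end{gather}
Since $\Ric+\Hess\frac{|X|^2}2=g-A^2\geq\frac12g$, the spectrum of $-\mathcal L$ is discrete \cite{CZ}. Let $\mu_1$ be its first positive eigenvalue. By (\ref{s2}), $\mu_1\leq1$.

Let $V$ be a smooth tangent field with dual one-form $V^\flat$. Suppose that $V$, $dV^\flat$ and $\dv_\rho V$ are square integrable. The weighted Bochner formula, applied with the usual cutoff functions, gives
\begin{equation}\label{wb}
\int|\nabla V|^2=\int\big(|dV^\flat|^2+(\dv_\rho V)^2-|V|^2+|AV|^2\big).
\end{equation}
As a map into $\mathbb{R}^{n+1}$, $V$ has energy density $|\nabla V|^2+|AV|^2$. So if $\int V=0$, the Poincar\'e inequality yields
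\begin{equation}\label{poin}
\mu_1\int|V|^2+\int\big(|V|^2-2|AV|^2\big)\leq\int\big(|dV^\flat|^2+(\dv_\rho V)^2\big).
\end{equation}
Equality holds only if $\mathcal LV=-\mu_1V$ componentwise. By hypothesis, $|V|^2-2|AV|^2\geq0$.

\begin{lemma}\label{eig}
We have $\mu_1=1$. If an eigenfunction $\phi$ with eigenvalue $1$ is orthogonal to all $X_p$, then $\dv_\rho(A\nabla\phi)=0$.
\end{lemma}

\begin{proof}
Let $\phi\neq0$ be an eigenfunction with eigenvalue $\mu_1$ that is orthogonal to all $X_p$, and put $V=\nabla\phi$. Then $\int\ip Vp=\int\phi X_p=0$, and the right side of (\ref{poin}) equals $\mu_1\int|V|^2$. Hence
$$|AV|^2=\tfrac12|V|^2,\qquad\mathcal LV=-\mu_1V.$$
The normal component of $\mathcal LV$ is $2\ip A{\Hess\phi}=2\dv_\rho(AV)$. So $W=AV$ satisfies $\dv_\rho W=0$, and consequently $\int W=0$. By the Codazzi equations,
$$|dW^\flat|^2=\sum_{i<j}(\lambda_i-\lambda_j)^2\phi_{ij}^2\leq|\Hess\phi|^2.$$
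Apply (\ref{poin}) to $W$ and (\ref{wb}) to $V$. We get
$$\frac{\mu_1}2\int|V|^2\leq\int|\Hess\phi|^2=\Big(\mu_1-\frac12\Big)\int|V|^2.$$
Thus $\mu_1=1$ whenever such a $\phi$ exists. If $\mu_1<1$, every eigenfunction with eigenvalue $\mu_1$ would be orthogonal to all $X_p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm4}]
We show that $H$ does not change sign. As in \cite{LZ}, we compare $S-1$ with $\mu_1$. Note that $H$ is bounded and $|\nabla H|\leq|X|$.

Suppose that the positive and negative parts $H_\pm$ are both nonzero. By (\ref{s2}),
$$\int|\nabla H_\pm|^2=\int(S-1)H_\pm^2\leq\int H_\pm^2.$$
Choose $c>0$ such that $\int(H_+-cH_-)=0$. Since $\mu_1=1$, the Poincar\'e inequality for this function forces $S=2$ wherever $H\neq0$. By analyticity $S\equiv2$, and so $\mathcal LH=-H$.

Write $H=\phi+X_p$, with $\phi$ orthogonal to all coordinate functions. By (\ref{s1}) and Lemma \ref{eig},
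$$\int\phi^2=\int\phi H=\int\ip{\nabla\phi}{AX^\top}=\frac12\int\ip{A\nabla\phi}{\nabla|X|^2}=0.$$
Hence $H=X_p$. Computing $\ip A{\Hess H}$ from (\ref{s1}) and from (\ref{s2}), we find
$$2-Hf_3=2\xi_p.$$
So $\xi_p=1$ on the nonempty set $\Sigma=\{H=0\}$.

We have $\ip{X^\top}{\nabla H}=\ip{X^\top}p=(1+\xi_p)H$. Thus $\Sigma$ is invariant under the flow of $-X^\top$. On $\Sigma$ we have $X^\top=X$, so $|X|$ decays exponentially along this flow. By completeness, a trajectory in $\Sigma$ converges to a point of $\Sigma$ at which $X=0$. There $p^\top=\nabla H=AX^\top=0$ and $\xi_p=1$, so $|p|=1$.

It follows that $p=\xi$, and hence $\nabla H=p^\top=0$, at every point of $\Sigma$. This contradicts the Hopf boundary lemma, applied to a small ball in $\{H>0\}$ that touches $\Sigma$.

We may therefore assume $H\geq0$. By Huisken's theorem \cite{H}, a complete self-shrinker with $H\geq0$, bounded second fundamental form and polynomial volume growth is either $\mathbb{S}^k(\sqrt k)\times\mathbb{R}^{n-k}$, a hyperplane, or the product of a closed self-shrinking curve with $\mathbb{R}^{n-1}$. Such a curve has curvature at least $1$ at its farthest point from the origin. Since $A^2\leq\frac12g$, only the hyperplane and the cases $k\geq2$ remain.
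\end{proof}

The spherical counterpart of the hypothesis in Theorem \ref{mthm4} is $\Ric\geq\frac n2$. It holds for every Clifford torus without a circle factor. This suggests a next step toward the second pinching problem.

\begin{prob}
Let $M$ be a compact minimal hypersurface in $\mathbb{S}^{n+1}$ with $\Ric\geq\frac n2$ and $n\leq S\leq2n$. Must $M$ be isoparametric?
\end{prob}

For self-shrinkers, the following would strengthen both Theorem B and the embedded case of Theorem \ref{mthm4}.

\begin{prob}
Is every complete properly embedded self-shrinker with $S\leq2$ a hyperplane, a round sphere or a cylinder?
\end{prob}

\begin{thebibliography}{99}

\bibitem{AB} S. C. de Almeida and F. G. B. Brito, Closed $3$-dimensional hypersurfaces with constant mean curvature and constant scalar curvature, \emph{Duke Math. J.}, {\bf 61}(1990), 195--206.

\bibitem{CL} H. D. Cao and H. Z. Li, A gap theorem for self-shrinkers of the mean curvature flow in arbitrary codimension, \emph{Calc. Var. Partial Differ. Equations}, {\bf 46}(2013), 879--889.

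\bibitem{Ca} E. Cartan, Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques, \emph{Math. Z.}, {\bf 45}(1939), 335--367.

\bibitem{C} S. P. Chang, On minimal hypersurfaces with constant scalar curvatures in $S^4$, \emph{J. Differ. Geom.}, {\bf 37}(1993), 523--534.

\bibitem{CLWY} Q. M. Cheng, F. J. Li, G. X. Wei and J. B. Yin, An improved result on Chern conjecture, arXiv:2610.05276.

\bibitem{CZ} X. Cheng and D. T. Zhou, Eigenvalues of the drifted Laplacian on complete metric measure spaces, \emph{Commun. Contemp. Math.}, {\bf 19}(2017), 1650001.

\bibitem{Chern} S. S. Chern, Minimal submanifolds in a Riemannian manifold, Technical Report 19, University of Kansas, 1968.

\bibitem{CDK} S. S. Chern, M. do Carmo and S. Kobayashi, Minimal submanifolds of a sphere with second fundamental form of constant length, \emph{Functional Analysis and Related Fields}, Springer, 1970, 59--75.

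\bibitem{CM} T. H. Colding and W. P. Minicozzi II, Generic mean curvature flow I: generic singularities, \emph{Ann. of Math.}, {\bf 175}(2012), 755--833.

\bibitem{DX1} Q. Ding and Y. L. Xin, On Chern's problem for rigidity of minimal hypersurfaces in the spheres, \emph{Adv. Math.}, {\bf 227}(2011), 131--145.

\bibitem{DX2} Q. Ding and Y. L. Xin, The rigidity theorems of self-shrinkers, \emph{Trans. Amer. Math. Soc.}, {\bf 366}(2014), 5067--5085.

\bibitem{G} S. L. Guan, The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace, arXiv:2609.26852.

\bibitem{H} G. Huisken, Local and global behaviour of hypersurfaces moving by mean curvature, \emph{Proc. Sympos. Pure Math.}, {\bf 54}, Part 1, Amer. Math. Soc., 1993, 175--191.

\bibitem{L} H. B. Lawson, Local rigidity theorems for minimal hypersurfaces, \emph{Ann. of Math.}, {\bf 89}(1969), 187--197.

\bibitem{LXX} L. Lei, H. W. Xu and Z. Y. Xu, On Chern's conjecture for minimal hypersurfaces in spheres, arXiv:1712.01175.

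\bibitem{LXX2} L. Lei, H. W. Xu and Z. Y. Xu, A new pinching theorem for complete self-shrinkers and its generalization, \emph{Sci. China Math.}, {\bf 63}(2020), 1139--1152.

\bibitem{LZ} F. G. Li and Y. H. Zhao, The rigidity theorems for self-shrinkers in the mean curvature flow, arXiv:2607.04297.

\bibitem{LXXZ} J. Li, H. W. Xu, Z. Y. Xu and E. T. Zhao, On Chern conjecture for complete minimal hypersurfaces with constant scalar curvature in spheres, arXiv:2611.40480.

\bibitem{M} H. F. M\"unzner, Isoparametrische Hyperfl\"achen in Sph\"aren, I, II, \emph{Math. Ann.}, {\bf 251}(1980), 57--71; {\bf 256}(1981), 215--232.

\bibitem{PT1} C. K. Peng and C. L. Terng, Minimal hypersurfaces of spheres with constant scalar curvature, \emph{Ann. of Math. Stud.}, {\bf 103}, Princeton Univ. Press, 1983, 177--198.

\bibitem{PT2} C. K. Peng and C. L. Terng, The scalar curvature of minimal hypersurfaces in spheres, \emph{Math. Ann.}, {\bf 266}(1983), 105--113.

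\bibitem{R} A. Ros, One-sided complete stable minimal surfaces, \emph{J. Differ. Geom.}, {\bf 74}(2006), 69--92.

\bibitem{Sa} A. Savo, Index bounds for minimal hypersurfaces of the sphere, \emph{Indiana Univ. Math. J.}, {\bf 59}(2010), 823--837.

\bibitem{S} J. Simons, Minimal varieties in Riemannian manifolds, \emph{Ann. of Math.}, {\bf 88}(1968), 62--105.

\bibitem{SY} Y. J. Suh and H. Y. Yang, The scalar curvature of minimal hypersurfaces in a unit sphere, \emph{Commun. Contemp. Math.}, {\bf 9}(2007), 183--200.

\bibitem{WX} S. M. Wei and H. W. Xu, Scalar curvature of minimal hypersurfaces in a sphere, \emph{Math. Res. Lett.}, {\bf 14}(2007), 423--432.

\bibitem{XX} H. W. Xu and Z. Y. Xu, New result on Chern conjecture for minimal hypersurfaces and its application, arXiv preprint, May 2016.

\bibitem{YC} H. C. Yang and Q. M. Cheng, Chern's conjecture on minimal hypersurfaces, \emph{Math. Z.}, {\bf 227}(1998), 377--390.

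\bibitem{Z} Q. Zhang, The pinching constant of minimal hypersurfaces in the unit spheres, \emph{Proc. Amer. Math. Soc.}, {\bf 138}(2010), 1833--1841.

\end{thebibliography}

\end{document}
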